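\documentclass[12pt]{amsart}
\usepackage[textwidth=148mm,textheight=220mm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\J}{\mathcal J}
\newcommand{\rep}{\mathfrak R}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fk}{\mathfrak k}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dom}{dom}

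\begin{document}

\title[Higher-order covariance]{Higher-Order Covariance of Time-Frequency Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Metaplectic operators conjugate time-frequency shifts to time-frequency shifts. Iterating this property leads to covariance of order $k$, the continuous Clifford hierarchy. We prove that a unitary operator of any order preserves the Schwartz space and induces an automorphism of the Weyl algebra. Up to order four it is, apart from metaplectic factors, a triangular polynomial change of variables times a polynomial phase. This bound is sharp: in high dimension there is an operator of order five that is not metaplectically equivalent to any weighted composition operator.
\end{abstract}

\maketitle

\section{Introduction}

A time-frequency representation is largely determined by the way it responds to time-frequency shifts. For $\lambda=(x,\omega)\in\R^{2n}$ let
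$$\rho(\lambda)f(t)=e^{2\pi i\omega\cdot(t-x/2)}f(t-x),\qquad f\in L^2(\R^n).$$
The model case is the Wigner distribution. With the standard symplectic matrix $\J$ and a phase factor $c$, it satisfies
\begin{equation}\label{eq:wigner}
W(\rho(\lambda)f,\rho(\mu)g)=c\,\rho\big(\tfrac{\lambda+\mu}{2},\J(\lambda-\mu)\big)W(f,g).
\end{equation}
The case $\lambda=\mu$ leads to Cohen's class \cite{Co}. Gr\"ochenig and Shafkulovska \cite{GS} considered independent shifts. They proved that a continuous bilinear map $\rep$ which turns shifts of $f$ and $g$ into shifts of $\rep(f,g)$, in a measurable way, is a multiple of $\hat\A(f\otimes g)$ for a metaplectic operator $\hat\A$. These are the representations introduced by Cordero and Rodino \cite{CR}.

Some natural representations miss this property by exactly one step. Take the member $W(f,g)*\Psi$ of Cohen's class with $\widehat\Psi=e^{2\pi ip}$ and a real cubic polynomial $p$. Independent shifts of $f$ and $g$ now change the representation by a shift and a \emph{metaplectic operator}. If $p$ has degree four, the change is one step more complicated, and so on. This suggests the recursive definition
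\begin{equation}\label{eq:hierarchy}
\begin{split}
\cC_1&=\{c\rho(\lambda):|c|=1,\ \lambda\in\R^{2n}\},\\
\cC_{k}&=\{U\text{ unitary on }L^2(\R^n):U\cC_1U^{-1}\subseteq\cC_{k-1}\},\qquad k\ge2 .
\end{split}
\end{equation}
We call the elements of $\cC_k$ \emph{covariant of order $k$}. The class $\cC_2$ is the group generated by the time-frequency shifts and the metaplectic operators. For $k\geq 3$ the class $\cC_k$ is not a group, and the Stone--von Neumann theorem no longer describes it. In quantum information theory, \eqref{eq:hierarchy} is known as the Clifford hierarchy.

In this paper we determine the structure of these operators up to order four, and we show that this structure breaks down at order five. We begin with a statement that holds for all orders. Let $\cW$ be the Weyl algebra of differential operators with polynomial coefficients, and let $\cW_j$ consist of those whose Weyl symbol has degree at most $j$.

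\begin{theorem}\label{thm:weyl}
Let $k\ge2$ and $U\in\cC_k$. Then $U$ is an isomorphism of $\cS(\R^n)$, and
$$U\cW U^{-1}=\cW,\qquad U\cW_1U^{-1}\subseteq\cW_{k-1}.$$
\end{theorem}

In particular, $U$ is determined up to a phase factor by $2n$ polynomials of degree at most $k-1$, although \eqref{eq:hierarchy} contains no smoothness assumption.

A map $F:\R^n\to\R^n$ is called \emph{triangular} if $F_j(x)=x_j+q_j(x_1,\dots,x_{j-1})$ with real polynomials $q_j$. For such an $F$ and a real polynomial $p$ we define the unitary operator
$$T_{p,F}f(x)=e^{2\pi ip(x)}f(F(x)).$$

\begin{theorem}[Main result]\label{thm:main}
Let $k\geq2$ and $U\in\cC_k$.
\begin{enumerate}[(a)]
\item If $k\le4$, then there are $S_1,S_2\in\cC_2$, a real polynomial $p$, and a triangular map $F$ such that
\begin{equation}\label{eq:normal}
U=S_1\,T_{p,F}\,S_2 .
\end{equation}
\item If $k\le3$, or if $n=1$ and $k$ is arbitrary, then \eqref{eq:normal} holds with $F=\mathrm{id}$ and $\deg p\le k$.
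\end{enumerate}
Conversely, every operator \eqref{eq:normal} is covariant of some finite order. It belongs to $\cC_k$ if $F=\mathrm{id}$ and $\deg p\le k$.
\end{theorem}

One might expect \eqref{eq:normal} to describe the whole hierarchy, at least if more general changes of variables are admitted. This is false. Call a unitary operator $T$ \emph{monomial} if it conjugates multiplication operators to multiplication operators. This includes all unitary weighted composition operators $f\mapsto m\cdot(f\circ F)$ with measurable $m$ and invertible measurable $F$.

\begin{theorem}\label{thm:five}
For every $n\ge600$ there is an operator $U\in\cC_5$ that cannot be written as $S_1TS_2$ with $S_1,S_2\in\cC_2$ and a monomial operator $T$.
\end{theorem}

We now return to time-frequency representations. Assume that $\rep$ is bilinear on $L^2(\R^d)$, satisfies Moyal's identity, and that its range spans a dense subspace of $L^2(\R^{2d})$. Then $\rep(f,g)=U(f\otimes g)$ for a unitary operator $U$. We say that $\rep$ is covariant of order $k$ if
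$$\rep(\rho(\lambda)f,\rho(\mu)g)=V_{\lambda,\mu}\,\rep(f,g)\qquad\text{with }V_{\lambda,\mu}\in\cC_{k-1}$$
for all $\lambda,\mu,f,g$. This means that $U\in\cC_k$, with $n=2d$. Order two is the covariance property of \cite{GS}.

\begin{corollary}
Let $\rep$ be as above.
\begin{enumerate}[(a)]
\item If $\rep$ is covariant of some order, then it maps $\cS(\R^d)\times\cS(\R^d)$ into $\cS(\R^{2d})$.
\item $\rep$ is covariant of order three if and only if $\rep(f,g)=S_1\big(e^{2\pi ip}S_2(f\otimes g)\big)$ with $S_1,S_2\in\cC_2$ and $\deg p\le3$.
\item If $\rep$ is covariant of order four, then $\rep(f,g)=S_1T_{p,F}S_2(f\otimes g)$.
\item For $d\ge300$ there is a representation of order five that is not of this form.
\end{enumerate}
\end{corollary}

The hierarchy was introduced for qubits by Gottesman and Chuang \cite{GC} and for continuous variables by Bartlett and Munro \cite{BM}. Zeng, Chen, and Chuang \cite{ZCC} conjectured that every element of the qubit hierarchy is monomial up to Clifford factors (the generalized semi-Clifford conjecture). Beigi and Shor \cite{BS} proved this on the third level. De Silva and Lautsch treated a single qudit \cite{dSL1} and have announced a qubit counterexample on the fifth level \cite{dSL2}. Theorems \ref{thm:main} and \ref{thm:five} settle the conjecture over $\R^n$ and identify the order at which it fails. We neither use nor claim results over finite fields.

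The hierarchy on $L^2(\R^n)$ was recently studied by Admiral and Crann \cite{AC}, in particular its relation to unitary groups with polynomial generators. We claim no priority for part (b) or for the converse in Theorem~\ref{thm:main}, which may overlap with their work. The algebraic step for $k=3$ is Moser's theorem on quadratic symplectic maps \cite{Mo}. Our main contributions are Theorem~\ref{thm:weyl}, the case $k=4$ of Theorem~\ref{thm:main}, and Theorem~\ref{thm:five}.

The proofs have three parts. In Section~\ref{sec:analytic} we pass from unitary operators to the Weyl algebra. In Section~\ref{sec:algebraic} we show that up to order four the shifts and their conjugates generate a nilpotent Lie algebra, and we derive the normal form. In Section~\ref{sec:five} we construct the counterexample from an exterior algebra.

\section{Metaplectic operators and the Weyl algebra}

We write $[\lambda,\mu]=\lambda\cdot\J\mu$ with $\J=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$, so that
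\begin{equation}\label{eq:ccr}
\rho(\lambda)\rho(\mu)=e^{-\pi i[\lambda,\mu]}\rho(\lambda+\mu).
\end{equation}
A metaplectic operator $\hat\A$ satisfies $\hat\A\rho(\lambda)\hat\A^{-1}=\rho(\A\lambda)$ for a symplectic matrix $\A$. By Schur's lemma, $\cC_2$ is the group of all operators $c\rho(\mu)\hat\A$. An induction on $k$ gives
\begin{equation}\label{eq:inv}
\cC_k\subseteq\cC_{k+1},\qquad \cC_k\cC_1=\cC_k,\qquad \cC_2\cC_k\cC_2=\cC_k\quad(k\ge2).
\end{equation}

The algebra $\cW$ acts on $\cS=\cS(\R^n)$. It is generated by $x_j$ and $D_j=(2\pi i)^{-1}\partial_j$, which we also denote by $z_1,\dots,z_{2n}$. We identify its elements with their Weyl symbols, so that the real elements are the symmetric operators. They form a real Lie algebra under
$$\{a,b\}=(\ad a)\,b=2\pi i(ab-ba).$$
Let $\fh$ and $\fg$ be the Lie algebras of real elements of $\cW_1$ and $\cW_2$, respectively. Then $\fh$ is the Heisenberg algebra, and it is an ideal of $\fg$. We use the following standard facts \cite{Di,Fo}.

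\begin{enumerate}[(W1)]
\item $\cW$ is simple, $\deg(ab)=\deg a+\deg b$, and $\dim\cW_j\asymp j^{2n}$.
\item $\{a,b\}$ has degree at most $\deg a+\deg b-2$. Its part of this degree is the Poisson bracket of the leading parts. If $a\in\cW_2$, then $\{a,b\}$ equals the Poisson bracket.
\item With $\ell_\lambda(z)=[z,\lambda]$ we have $\rho(\lambda)=e^{2\pi i\ell_\lambda}$, $\{\ell_\lambda,a\}=-\partial_\lambda a$, and $\rho(\lambda)a\rho(\lambda)^{-1}=a(\cdot-\lambda)$. Hence Poincar\'e's lemma takes the following form. If $b_i\in\cW_r$ and $\{z_i,b_j\}=\{z_j,b_i\}$ for all $i,j$, then $b_i=\{z_i,b\}$ for some $b\in\cW_{r+1}$, which can be chosen real if the $b_i$ are real.
\item $e^{2\pi ia}\in\cC_2$ for $a\in\fg$. Conjugation by $\cC_2$ realizes exactly the affine symplectic changes of variables in the symbol. In particular, any $n$ commuting elements of $\fh$ that are linearly independent modulo constants can be conjugated to $x_1,\dots,x_n$.
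\end{enumerate}

Finally, $\cU$ denotes the group of unitary operators with $U\cS=\cS$ and $U\cW U^{-1}=\cW$. It contains $\cC_2$ and all operators $T_{p,F}$.

\section{Analytic consequences}\label{sec:analytic}

In this section we prove Theorem~\ref{thm:weyl}. The first lemma identifies the generators of one-parameter groups of bounded degree.

\begin{lemma}\label{lem:generator}
Let $V_t=e^{2\pi itA}$ be a strongly continuous one-parameter group in $\cU$. Assume that, for some $r\ge0$,
$$V_t\ell V_t^{-1}-\ell\in\cW_r,\qquad t\in\R,\ \ell\in\cW_1 .$$
Then $\cS\subseteq\dom A$, and $A$ coincides on $\cS$ with a real element $a\in\cW_{r+1}$. Moreover, $\ad a$ is locally finite, that is, every $w\in\cW$ lies in a finite-dimensional invariant subspace.
\end{lemma}

\begin{proof}
\emph{The action on $\cW$.} Set $\alpha_t(w)=V_twV_t^{-1}$. Since $\alpha_t(\cW_j)\subseteq\cW_{j\max(r,1)}$, the orbit of $w$ spans a finite-dimensional invariant subspace. Let $\Pi_m$ be the projection onto the Hermite functions of degree at most $m$. For $f,h\in\cS$,
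$$\langle\alpha_t(w)f,h\rangle=\lim_{m\to\infty}\langle w\Pi_mV_{-t}f,V_{-t}h\rangle$$
is a pointwise limit of continuous functions of $t$. On each finite-dimensional invariant subspace, $\alpha_t$ is therefore a measurable homomorphism, and hence continuous \cite[Thm.~22.18]{HR}.

It follows that $\alpha_t=e^{t\delta}$ for a locally finite derivation $\delta$ that preserves real elements and maps $\cW_1$ into $\cW_r$. As $\{z_i,z_j\}$ is constant, we have $\{z_i,\delta z_j\}=\{z_j,\delta z_i\}$. By (W3), $\delta=\ad a$ for a real $a\in\cW_{r+1}$.

\emph{The Gaussian lies in the domain.} Let $H\in\cW_2$ be the harmonic oscillator, normalized to have the eigenvalues $0,1,2,\dots$, and let $g_0$ be the Gaussian that spans its kernel. For $m\ge1$ and $t\to0$,
$$\|H^mV_tg_0\|_2=\|(\alpha_{-t}(H^m)-H^m)g_0\|_2=O(t).$$
Thus $V_tg_0=c(t)g_0+O(t)$ in $\cS$. Choose $f\in\dom A$ with $\langle g_0,f\rangle\ne0$. Then
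$$\langle V_tg_0,f\rangle=\langle g_0,V_{-t}f\rangle=\langle g_0,f\rangle+O(t),$$
whence $c(t)=1+O(t)$. So the quotients $(V_tg_0-g_0)/t$ are bounded in $\cS$. Their boundedness in $L^2$ implies that $g_0\in\dom A$. Since bounded subsets of $\cS$ are relatively compact, they converge to $2\pi iAg_0$ in $\cS$.

\emph{Identification of $A$.} We may now differentiate $V_twg_0=\alpha_t(w)V_tg_0$ at $t=0$. This gives $wg_0\in\dom A$ and
$$(A-a)wg_0=w(A-a)g_0,\qquad w\in\cW .$$
The choice $w=H$ shows that $(A-a)g_0=cg_0$, and $c$ is real by symmetry. Thus $A=a+c$ on $\cW g_0$, which is the span of the Hermite functions. This space is dense in $\cS$ and $A$ is closed, so $A=a+c$ on $\cS$. We absorb $c$ into $a$.
\end{proof}

The next lemma is a Weyl algebra counterpart of a criterion of Nousiainen and Sweedler \cite{NS} for polynomial automorphisms. Its proof is a dimension count.

\begin{lemma}\label{lem:onto}
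Let $\varphi:\cW\to\cW$ be a unital homomorphism such that the derivations $\delta_i=\ad\varphi(z_i)$ are locally finite. Then $\varphi$ is an automorphism.
\end{lemma}

\begin{proof}
By (W1), $\varphi$ is one-to-one. The $\delta_i$ commute, because $\{\varphi(z_i),\varphi(z_j)\}$ is constant. Hence $\cW$ is the direct sum of the joint generalized eigenspaces $\cW^\mu$, $\mu\in\C^{2n}$. We have $\cW^\mu\cW^\nu\subseteq\cW^{\mu+\nu}$ and $\varphi(\cW)\subseteq\cW^0$.

We claim that every joint eigenvector is constant. Assume that $w$ is a joint eigenvector with eigenvalue $\mu$ and $\deg w\ge1$. Consider a finite relation
$$\sum_m\varphi(b_m)w^m=0 .$$
If $\mu\ne0$, the terms lie in distinct spaces $\cW^{m\mu}$, so all $b_m$ vanish. If $\mu=0$, the $\delta_i$ act on the relation by differentiating the symbols $b_m$. Unless all $b_m$ vanish, a suitable derivative of maximal order gives a non-trivial relation with constant coefficients. This is impossible, because the powers $w^m$ have distinct degrees.

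Consequently, the elements $\varphi(z^\beta)w^m$ with $|\beta|+m\le R$ are linearly independent. Their number is of order $R^{2n+1}$, but they lie in $\cW_{CR}$ for a fixed $C$. This contradicts (W1) and proves the claim.

It follows that $\cW=\cW^0$ and that the joint kernel of the $\delta_i$ is $\C$. We show that $w\in\varphi(\cW)$ by induction on the least $r$ for which all products of $r$ of the $\delta_i$ annihilate $w$. By induction, $\delta_iw=\varphi(b_i)$. The identity $\delta_i\delta_j=\delta_j\delta_i$ yields $\{z_i,b_j\}=\{z_j,b_i\}$. With $b$ as in (W3), all $\delta_i$ annihilate $w-\varphi(b)$, and so this difference is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
We use induction on $k$. For $\ell\in\fh$ the group $V_t=Ue^{2\pi it\ell}U^{-1}$ lies in $\cC_{k-1}$. It satisfies the assumptions of Lemma~\ref{lem:generator} with $r=k-2$: for $k=2$ by (W3), and for $k\ge3$ by the induction hypothesis. Thus there is a real $\varphi(\ell)\in\cW_{k-1}$ with
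$$\ell\,U^{-1}f=U^{-1}\varphi(\ell)f,\qquad f\in\cS,$$
where $\ell$ acts in the sense of distributions.

By iteration, $wU^{-1}f\in L^2$ for all $w\in\cW$, and therefore $U^{-1}\cS\subseteq\cS$. Moreover, $\varphi(w)=UwU^{-1}|_{\cS}$ defines a homomorphism of $\cW$ that preserves adjoints. By Lemmas \ref{lem:generator} and \ref{lem:onto}, it is an automorphism.

Finally, for $f,h\in\cS$ and $w\in\cW$,
$$\langle Uf,\varphi(w)^*h\rangle=\langle f,w^*U^{-1}h\rangle=\langle Uwf,h\rangle .$$
So the distribution $\varphi(w)Uf$ lies in $L^2$. Since $\varphi$ is onto, $Uf\in\cS$. The continuity of $U^{\pm1}$ on $\cS$ follows from the closed graph theorem.
\end{proof}

\section{Consequences of covariance of low order}\label{sec:algebraic}

For $U\in\cU$ we write $\varphi(w)=UwU^{-1}$ and $\fh'=\varphi(\fh)$. The normal form depends on the relative position of the two Heisenberg algebras $\fh$ and $\fh'$. We first record how to recognize it.

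\begin{lemma}\label{lem:recognize}
Let $U\in\cU$. Assume that $u_1,\dots,u_n\in\fh$ commute and are linearly independent modulo constants, and that $F_j(u_1,\dots,u_n)\in\fh'$ for a triangular map $F$ and all $j$. Then $U=S_1T_{p,F}S_2$ with $S_1,S_2\in\cC_2$ and a real polynomial $p$.
\end{lemma}

\begin{proof}
The elements $v_j=\varphi^{-1}(F_j(u))$ of $\fh$ commute and are linearly independent modulo constants. By (W4) there are $S_1,S_2\in\cC_2$ with $S_1x_jS_1^{-1}=u_j$ and $S_2v_jS_2^{-1}=x_j$. Then $T=S_1^{-1}US_2^{-1}$ satisfies
$$Tx_jT^{-1}=F_j(x)=T_{0,F}\,x_j\,T_{0,F}^{-1}.$$
Since $F$ has a polynomial inverse, $T_0=TT_{0,F}^{-1}$ commutes with all $x_j$. Hence $T_0$ is multiplication by a unimodular function. As $T_0\in\cU$, this function is $e^{2\pi ip}$ with a smooth real $p$, and $T_0D_jT_0^{-1}=D_j-\partial_jp$ belongs to $\cW$. Thus $p$ is a polynomial.
\end{proof}

The next proof adapts the usual inductive argument in Kirillov's theory of nilpotent groups to a pair of Heisenberg algebras.

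\begin{proposition}\label{prop:nilpotent}
Let $U\in\cU$. If $\fh$ and $\fh'$ are contained in a finite-dimensional nilpotent Lie algebra $\fl$ of real elements of $\cW$, then $U$ has the form \eqref{eq:normal}.
\end{proposition}

\begin{proof}
We construct commuting elements $u_1,\dots,u_n\in\fh$, linearly independent modulo constants, and $u_1',\dots,u_n'\in\fh'$. With $A_j=\R[u_1,\dots,u_j]$ and $A_0=\R$, they will satisfy
$$u_j'-u_j\in A_{j-1},\qquad \{\fl,A_j\}\subseteq A_j .$$
The first property implies $A_j=\R[u_1',\dots,u_j']$. Once the construction is complete, Lemma~\ref{lem:recognize} gives the result.

Assume that $j<n$ and that the first $j$ pairs have been found. Let $\fl_j$ be the set of elements of $\fl$ that commute with $A_j$. Since $A_j$ is invariant, $\fl_j$ and $\fl_j\cap A_j$ are ideals of $\fl$. They are distinct, because $j<n$ and so already $\fh\cap\fl_j\not\subseteq A_j$. By Engel's theorem, applied to the quotient of these ideals, there exists
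$$v\in\fl_j\setminus A_j\qquad\text{with}\qquad\{\fl,v\}\subseteq A_j .$$

Since $\fh\subseteq\fl$, all first derivatives of $v$ lie in $A_j$. Let $e$ be a direction in which $u_1,\dots,u_j$ are constant, and let $e'$ be arbitrary. Then $\partial_{e'}\partial_ev=\partial_e\partial_{e'}v=0$, so $\partial_ev$ is constant. This means that
$$v=u_{j+1}+q,\qquad u_{j+1}\in\fh,\ q\in A_j .$$
Like $v$, the element $u_{j+1}$ commutes with $A_j$ and does not belong to $A_j$.

Since also $\fh'\subseteq\fl$, the same argument applies to $\varphi^{-1}(v)$ and $\varphi^{-1}(A_j)$. It yields $v=u_{j+1}'+q'$ with $u'_{j+1}\in\fh'$ and $q'\in A_j$. Thus $u_{j+1}'-u_{j+1}\in A_j$, and $A_{j+1}=A_j[v]$ is invariant under $\fl$.
\end{proof}

As in \cite{BS}, the key to low orders is that the second level of the hierarchy is a group. For order four we apply this to the conjugates of $\fh$ under $\fh'$.

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
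By \eqref{eq:inv} we may assume $U\in\cC_4$. Let $a=\varphi(\ell)\in\fh'$. The derivation $\ad a=\varphi\circ\ad\ell\circ\varphi^{-1}$ is locally nilpotent, and $e^{\ad a}$ is conjugation by $Ue^{2\pi i\ell}U^{-1}\in\cC_3$. Theorem~\ref{thm:weyl} gives
$$e^{\ad a}\fh\subseteq\fg,\qquad a\in\fh' .$$
Let $\fm\subseteq\fg$ be the Lie algebra generated by all these subspaces. The maps $e^{\ad a}$, $a\in\fh'$, form a group that permutes the subspaces. They are therefore automorphisms of $\fm$, and $\{\fh',\fm\}\subseteq\fm$.

Now $\fh$ is a nilpotent ideal of $\fm$, so it is contained in the largest nilpotent ideal of $\fm$. That ideal is invariant under all automorphisms. Hence it contains every $e^{\ad a}\fh$, and $\fm$ is nilpotent.

It follows that $\fl=\fm+\fh'$ is a finite-dimensional solvable Lie algebra with nilpotent ideal $\fm$. In a solvable real Lie algebra, the ad-nilpotent elements form a nilpotent ideal, by the theorems of Lie and Engel \cite[Ch.~I]{Kn}. This ideal contains both $\fm$ and $\fh'$. So $\fl$ is nilpotent, and Proposition~\ref{prop:nilpotent} applies.
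\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
It suffices to find $n$ commuting elements of $\fh\cap\fh'$ that are linearly independent modulo constants. Lemma~\ref{lem:recognize} then gives $U=S_1e^{2\pi ip}S_2$. By \eqref{eq:inv} we have $e^{2\pi ip}\in\cC_k$, so $D_j-\partial_jp\in\cW_{k-1}$ and $\deg p\le k$.

\emph{Order three.} We follow Moser \cite{Mo}. By Theorem~\ref{thm:weyl} and (W2), the map $\Phi=(\varphi(z_1),\dots,\varphi(z_{2n}))$ is symplectic of degree at most two. Multiplying $U$ on the right by an element of $\cC_2$ does not change $\fh'$. We may thus assume that $\Phi(z)=z+\frac12Q_zz$, where $Q_ab=Q_ba$ is bilinear.

Since $I+Q_z$ is symplectic for all $z$, we have
$$[Q_za,b]=-[a,Q_zb],\qquad [Q_za,Q_zb]=0 .$$
Hence $Q_z^2=0$. The expression $Q_aQ_bc$ is then antisymmetric in $(a,b)$ and symmetric in $(b,c)$, so it vanishes. Therefore the vectors $Q_ab$ span an isotropic subspace. The linear forms that vanish on a Lagrangian subspace containing it commute and are fixed by $\varphi$.

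\emph{Dimension one.} We use induction on $k\ge3$ and set $\fk=\varphi^{-1}(\fh)$. We must show that $\fk$ contains an element of degree one.

For $\lambda\in\R^2$ and $t\ne0$, the induction hypothesis applies to $U\rho(t\lambda)U^{-1}$. So this operator conjugates some non-constant element of $\fh$ into $\fh$. Equivalently, there is a non-constant $h_t\in\fk$ with $h_t(\cdot-t\lambda)\in\fk$. We normalize $h_t$ in a complement of the constants and let $t\to0$ along a subsequence. This gives, for every $\lambda$,
\begin{equation}\label{eq:derivative}
\partial_\lambda h\in\fk\qquad\text{for some non-constant }h\in\fk .
\end{equation}

Assume that $\fk$ has no element of degree one. Choose a basis $1,P,Q$ of $\fk$ with $\{P,Q\}=1$. By (W2), the leading parts of $P$ and $Q$ have vanishing Poisson bracket. If their degrees are equal, they are therefore proportional. After a change of basis we may thus assume $2\le e=\deg P<\deg Q$.

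Choose $\lambda$ such that $\partial_\lambda$ annihilates neither leading part. Then $\deg\partial_\lambda h=\deg h-1\geq1$ in \eqref{eq:derivative}. This forces $\deg h=\deg Q=e+1$ and $\deg\partial_\lambda h=e$. Replacing $Q$ by a multiple of $h$, we obtain
$$\{\ell_\lambda,Q\}=\alpha P+\beta,\qquad\alpha\ne0 .$$
Hence $\ell_\lambda-\frac\alpha2P^2-\beta P$ commutes with $Q$. Since $P,Q$ are the images of canonical generators under an automorphism, the commutant of $Q$ is $\C[Q]$. Comparing degrees, we find that $e+1$ divides $2e$. This contradicts $e\ge2$.
\end{proof}

\begin{proof}[Proof of the converse in Theorem \ref{thm:main}]
By \eqref{eq:inv} we may omit $S_1$ and $S_2$. The statement for $F=\mathrm{id}$ follows by induction from
$$e^{2\pi ip}\rho(x,\omega)e^{-2\pi ip}=e^{2\pi i(p-p(\cdot-x))}\rho(x,\omega).$$

In general, $T_{p,F}$ acts on functions of the form $e^{2\pi it}f(x)$ by the substitution $(x,t)\mapsto(F(x),t+p(x))$. Give $x_1,\dots,x_n,t$ positive integer weights $\nu_1<\dots<\nu_n<\nu$ such that $F_j-x_j$ has weighted degree less than $\nu_j$ and $p$ has weighted degree less than $\nu$. For $r\ge1$ let $\Gamma_r$ be the group of operators $T_{q,G}$ whose substitution, minus the identity, lowers the weighted degree on $\R[x,t]$ by at least $r$.

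Then $\Gamma_1$ contains $T_{p,F}$ and $\cC_1$. Commutators of $\Gamma_r$ and $\Gamma_1$ lie in $\Gamma_{r+1}$, and $\Gamma_{\nu+1}$ is trivial. Thus every element of $\Gamma_r\cC_1$ conjugates $\cC_1$ into $\Gamma_{r+1}\cC_1$. Downward induction gives $\Gamma_r\cC_1\subseteq\cC_{\nu+2-r}$.
\end{proof}

\section{A counterexample of order five}\label{sec:five}

The operator in Theorem~\ref{thm:five} applies a metaplectic operator $\hat G(s)$ in one group of variables, where $s$ denotes the remaining variables. Covariance of order five involves only four values of the parameter at a time. We therefore look for matrices that behave nilpotently on every four-dimensional space of parameters, but have no common invariant Lagrangian subspace. Linear spaces of nilpotent matrices without a common triangular form are well known, see \cite{MOR}. Ours comes from closing an exterior algebra into a cycle.

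\emph{The matrices.} Let $E_j=\bigwedge^j\C^9$ for $1\le j\le8$, and let $E_0=\C^{9\times9}$. We regard $E=E_0\oplus\dots\oplus E_8$ as a real vector space of dimension $2\cdot591$. We write $\vol(\eta)$ for the coefficient of $e_1\wedge\dots\wedge e_9$ in a $9$-form $\eta$, and $\alpha(v)=\vol(v\wedge\alpha)$ for $\alpha\in E_8$ and $v\in\C^9$.

Define a form on $E$ that pairs $E_j$ only with $E_{9-j}$, and $E_0$ only with itself:
\begin{align*}
[\alpha,\beta]&=\varepsilon_j\operatorname{Re}\vol(\alpha\wedge\bar\beta),&&\alpha\in E_j,\ \beta\in E_{9-j},\\
[B,B']&=\operatorname{Im}\tr\big((B+\tr(B)I)\overline{B'}\big),&&B,B'\in E_0 .
\end{align*}
Here $(\varepsilon_1,\dots,\varepsilon_8)=(1,1,-1,-1,1,1,-1,-1)$. Since $\varepsilon_{9-j}=-\varepsilon_j$ and the map $B\mapsto B+\tr(B)I$ is invertible, the form is symplectic.

For $a\in\R^9$ let $L(a)$ act along the cycle $E_1\to\dots\to E_8\to E_0\to E_1$ by
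\begin{align*}
L(a)\alpha&=a\wedge\alpha,&&\alpha\in E_j,\ 1\le j\le7,\\
L(a)\alpha&=(v\mapsto\alpha(v)a),&&\alpha\in E_8,\\
L(a)B&=i(B+\tr(B)I)a,&&B\in E_0 .
\end{align*}
Let $Y(a)$ be equal to $L(a)$ on $E_1,E_3,E_5,E_7$ and zero on the other summands, and set $X(a)=L(a)-Y(a)$. The passage through $E_0$ is symmetric in its two vectors:
\begin{equation}\label{eq:seam}
X(a)X(b)\alpha=i\big(\alpha(a)b+\alpha(b)a\big),\qquad\alpha\in E_8 .
\end{equation}
We define
$$G(s)=e^{Y(s)}e^{X(s)},\qquad s\in\R^9 .$$

\begin{lemma}\label{lem:matrices}
These matrices have the following properties.
\begin{enumerate}[(i)]
\item $X(a)$ and $Y(a)$ are skew with respect to $[\cdot,\cdot]$. Moreover, $X(a)X(b)=X(b)X(a)$, $X(a)^3=0$, and $Y(a)Y(b)=0$.
\item $Y(c)e^{X(b)}Y(c')e^{-X(b)}Y(c'')=0$ for all $b,c,c',c''$.
\item Let $s,b_1,b_2,b_3\in\R^9$. A product of matrices $X(a)$ and $Y(a)$ with $a\in\{s,b_1,b_2,b_3\}$ vanishes if $s$ occurs at least three times.
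\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $\alpha\in E_j$ and $\beta\in E_{8-j}$ with $1\le j\le7$, the identity $[a\wedge\alpha,\beta]=-[\alpha,a\wedge\beta]$ follows from $\varepsilon_{j+1}=(-1)^{j+1}\varepsilon_j$. Since $j$ and $8-j$ have the same parity, it holds for $X$ and $Y$ separately. For $\alpha\in E_8$ and $B\in E_0$,
$$[X(a)\alpha,B]=\operatorname{Im}\alpha\big(\overline{(B+\tr(B)I)}\,a\big)=-[\alpha,X(a)B].$$
The product $X(a)X(b)$ vanishes on all summands except $E_8$, where it is given by \eqref{eq:seam}. The remaining identities are immediate from the definitions.

(ii) The range of $Y(c'')$ lies in $E_2\oplus E_4\oplus E_6\oplus E_8$. On these summands,
$$Y(c)e^{\pm X(b)}\alpha=\begin{cases}\pm\, c\wedge b\wedge\alpha,&\alpha\in E_2,E_4,E_6,\\ i\,\alpha(b)\,c\wedge b,&\alpha\in E_8 .\end{cases}$$
In both cases the result is a form of even degree that is divisible by $b$, and it vanishes if $\alpha$ is divisible by $b$. Applying this twice gives (ii).

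(iii) On each summand, such a product is either zero or the corresponding product of the matrices $L(a)$. The space $E_0$ is spanned by the spaces $L(a)E_8$, and no non-zero element of $E_0$ is annihilated by all $L(a)$. After adding at most two factors with arbitrary vectors, we may therefore assume that the product starts and ends outside $E_0$. All vectors involved then lie in a space of dimension at most six.

Expand each passage through $E_0$ by \eqref{eq:seam}. In every resulting term, the vectors are distributed over consecutive wedge products, and each factor contributes its vector to exactly one of them. A wedge product between two passages consists of nine of the vectors, so it vanishes. A non-zero term thus has at most two wedge products, and each of them contains $s$ at most once.
\end{proof}

\emph{The operator.} We identify $E$ with the phase space of $\R^{591}$ and write functions on $\R^{600}$ as $f(s,\cdot)$ with $s\in\R^9$. For $n>600$ we add to $E$ a symplectic summand on which $X=Y=0$. This does not affect any of the arguments.

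Consider operators of the form
\begin{equation}\label{eq:controlled}
(Vf)(s,\cdot)=e^{2\pi i\theta_V(s)}\rho(u_V(s))\,\hat M_V(s)\,f(s-b_V,\cdot).
\end{equation}
Here $b_V\in\R^9$, and $\theta_V,u_V,M_V$ are smooth functions with values in $\R$, $E$, and $\mathrm{Sp}(E)$, respectively. The function $\hat M_V$ is a continuous lift of $M_V$ to the metaplectic group. It exists because $\R^9$ is simply connected, and it is unique up to a constant sign.

Let $\bar V$ act on $E$-valued functions by $\bar Vv(s)=M_V(s)v(s-b_V)$. The operators \eqref{eq:controlled} form a group. By \eqref{eq:ccr}, the group law is
\begin{equation}\label{eq:law}
\begin{gathered}
\overline{VV'}=\bar V\,\bar V',\qquad u_{VV'}=u_V+\bar Vu_{V'},\\
\theta_{VV'}=\theta_V+\theta_{V'}(\cdot-b_V)-\tfrac12[u_V,\bar Vu_{V'}]+\text{const}.
\end{gathered}
\end{equation}
The elements of $\cC_1$ are those with $M_V=I$, constant $u_V$, and affine $\theta_V$. By (W4),
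\begin{equation}\label{eq:criterion}
V\in\cC_2\quad\text{if $M_V$ is constant, $\deg u_V\le1$, and $\deg\theta_V\le2$.}
\end{equation}
Our counterexample is
$$(Uf)(s,\cdot)=\hat G(s)f(s,\cdot).$$
It is the product of the exponentials of two cubic Hamiltonians.

\begin{proposition}\label{prop:five}
$U\in\cC_5$.
\end{proposition}

\begin{proof}
Let $w_1,w_2,w_3\in\cC_1$, and write $b_j=b_{w_j}$, $\gamma_j=u_{w_j}$, and $\tau_j=\bar w_j$. Set
$$V_1=Uw_1U^{-1},\qquad V_2=V_1w_2V_1^{-1},\qquad V_3=V_2w_3V_2^{-1}.$$
We have to show that $V_3\in\cC_2$, and we check the three conditions in \eqref{eq:criterion}.

\emph{The phase.} Consider the products $P$ of matrices $X(a)$ and $Y(a)$ with $a\in\{s,b_1,b_2,b_3\}$, including the empty product. By \eqref{eq:law}, each $u_{V_j}$ is a linear combination of terms $P\gamma_i$. Since $X$ and $Y$ are skew, each $\theta_{V_j}$ is an affine function plus a linear combination of terms $[\gamma_i,P\gamma_{i'}]$. Lemma~\ref{lem:matrices}(iii) gives
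\begin{equation}\label{eq:deg2}
\deg u_{V_j}\le2,\qquad\deg\theta_{V_j}\le2,\qquad j=1,2,3 .
\end{equation}

\emph{The linear part.} Let $x=e^{X(b_1)}$ and $Z(a)=xY(a)x^{-1}$. Let $\cN$ be the non-unital algebra generated by all $Y(a)$ and $Z(a)$. By Lemma~\ref{lem:matrices}(i) and (ii), all products of the types $YY$, $ZZ$, $YZY$, and $ZYZ$ vanish. Hence
$$\cN^3=0 .$$

Write $\eta$ for multiplication by $e^{Y(s)}$, and set $y=I-Z(b_2)$. Since the $X(a)$ commute among themselves, and so do the $Y(a)$, we have
$$e^{X(s)}\tau_1e^{-X(s)}=x\tau_1,\qquad\eta^{-1}\tau_j\eta=e^{-Y(b_j)}\tau_j .$$
We obtain successively
$$\bar V_1=\eta\,x\tau_1\,\eta^{-1},\qquad \bar V_2=\eta\,y\tau_2\,\eta^{-1},\qquad \bar V_3=\eta\,y\,e^{-Y(b_3)}y^{-1}\tau_3\,\eta^{-1}.$$
Now $ye^{-Y(b_3)}y^{-1}=e^{-Y(b_3)}+K$, where
$$K=Z(b_2)Y(b_3)-Y(b_3)Z(b_2)\in\cN^2 .$$
As $\cN K=K\cN=0$, it follows that $\bar V_3=(I+K)\tau_3$. So $M_{V_3}$ is constant.

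\emph{The shift.} The formulas above give
$$M_{V_1}(s)=e^{Y(s)}e^{-Z(s-b_1)}x,\qquad M_{V_2}(s)=e^{Y(s)}\,y\,e^{-Y(s-b_2)} .$$
Thus $M_{V_1}(s)\in(I+\cN)x$ and $M_{V_2}(s)\in I+\cN$. Moreover, $M_{V_2}$ is affine, because $Y(s)yY(s)=0$. From $V_{j+1}V_j=V_jw_{j+1}$ and \eqref{eq:law} we get
$$u_{V_{j+1}}=(I-\bar V_{j+1})u_{V_j}+M_{V_j}\gamma_{j+1},\qquad j=1,2 .$$
Modulo the subspace $\cN E$, the case $j=1$ reads
$$u_{V_2}\equiv(I-\tau_2)u_{V_1}+x\gamma_2 ,$$
and the right-hand side is affine by \eqref{eq:deg2}. So the quadratic part of $u_{V_2}$ takes values in $\cN E$, which is annihilated by $K$. Consequently, all three terms in
$$u_{V_3}=(I-\tau_3)u_{V_2}-K\tau_3u_{V_2}+M_{V_2}\gamma_3$$
are affine. This completes the verification of \eqref{eq:criterion}.
\end{proof}

We split the phase space as $\R^{2n}=\R^{18}\oplus E$, where $\R^{18}$ is the phase space of the variable $s$.

\begin{lemma}\label{lem:lagrangian}
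No Lagrangian subspace of $\R^{2n}$ is invariant under all matrices $I\oplus G(s)$.
\end{lemma}

\begin{proof}
Assume that $\Lambda$ is such a subspace. We extend operators on $E$ by zero to $\R^{2n}$. Then $\Lambda$ is invariant under the linear and the quadratic part of $G(s)$, that is, under $L(s)$ and
$$Q(s)=Y(s)X(s)+\tfrac12X(s)^2 .$$
It is therefore also invariant under
$$Q'(s)=L(s)^2-Q(s)=X(s)Y(s)+\tfrac12X(s)^2 .$$
The matrix $Q(s)$ vanishes on all summands except $E_8$ and $E_0$, and $Q'(s)$ vanishes on $E_0$. On $E_8$ both are equal to $\alpha\mapsto i\alpha(s)s$.

Since the cycle has length nine, the product $Q'(s')L(a_7)\cdots L(a_1)Q(s)$ vanishes on all summands except $E_8$. There it is given by
$$\alpha\mapsto-\vol(s'\wedge a_7\wedge\dots\wedge a_1\wedge s)\,\alpha(s)\,s' .$$
Write $v_8$ for the $E_8$-component of $v\in\R^{2n}$. We conclude that $\Lambda$ is invariant under $v\mapsto v_8(s)s'$ whenever $s$ and $s'$ are linearly independent. Subtracting the maps for $s'+s$ and $s'$, we see that it is invariant under $R_sv=v_8(s)s$.

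For $v\in\Lambda$ we now have
$$0=[R_sv,v]=|v_8(s)|^2,\qquad s\in\R^9,$$
so $v_8=0$. Therefore $E_1\subseteq\Lambda^\perp=\Lambda$. Applying $L(a_7)\cdots L(a_1)$ produces a non-zero element of $E_8$ in $\Lambda$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:five}]
By Proposition~\ref{prop:five}, $U\in\cC_5$. Assume that $U=S_1TS_2$ with a monomial $T$. The conjugate of a modulation by $T$ commutes with all modulations. Hence there are Lagrangian subspaces $\Lambda$ and $\Lambda'$ such that $U\rho(\lambda)U^{-1}$ commutes with $\rho(\lambda')$ for all $\lambda\in\Lambda$ and $\lambda'\in\Lambda'$. By (W3),
\begin{equation}\label{eq:commute}
\partial_{\lambda'}\big(U\ell_\lambda U^{-1}\big)=0,\qquad\lambda\in\Lambda,\ \lambda'\in\Lambda' .
\end{equation}

Write $z=(s,\sigma,v)$ with $v\in E$. Conjugation by $U$ fixes $s$ and maps $[v,\gamma]$ to $[v,G(s)\gamma]$. It adds to $\sigma_j$ a quadratic form in $v$ with coefficients depending on $s$, because the derivative of $\hat G$ along a path lies in the Lie algebra of the metaplectic group. Thus
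$$U\ell_\lambda U^{-1}=[z,(I\oplus G(s))\lambda]+(\text{terms quadratic in }v).$$
Evaluating \eqref{eq:commute} at the points with $v=0$ yields $[\lambda',(I\oplus G(s))\lambda]=0$. This means that $(I\oplus G(s))\Lambda=\Lambda'$ for all $s$. The choice $s=0$ gives $\Lambda=\Lambda'$, and we reach a contradiction to Lemma~\ref{lem:lagrangian}.
\end{proof}

\section{Final Remarks}

\emph{The change of variables is needed at order four.} On $\R^4$ consider $U=T_{0,F}$ with
$$F(x)=\big(x_1,\ x_2,\ x_3+x_1x_2,\ x_4+x_1x_3+\tfrac12x_1^2x_2\big).$$
This is an operator of the form \eqref{eq:controlled} with $s=x_1$ and $M_U(s)=e^{sX}$, where $X^3=0$. In the notation of Proposition~\ref{prop:five} we have $u_{V_1}=e^{sX}\gamma_1$, and $[u_{V_1},\tau_2u_{V_1}]$ is constant. Then \eqref{eq:law} shows that $V_2$ satisfies \eqref{eq:criterion}, so $U\in\cC_4$.

Modulo constants, $\fh\cap\fh'$ is spanned by $x_1$, $x_2$, and $D_4$. For an operator $S_1e^{2\pi ip}S_2$ this intersection has dimension at least four modulo constants. Thus the bounds on the order in both parts of Theorem~\ref{thm:main} are sharp.

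\emph{Low dimensions.} We have made no attempt to optimize the dimension in Theorem~\ref{thm:five}. We do not know the smallest $n$ for which \eqref{eq:normal} fails at some order. In particular, the case $n=2$, $k\ge5$, which corresponds to signals on the real line, remains open. By Theorem~\ref{thm:weyl} and Proposition~\ref{prop:nilpotent}, a positive answer would follow from a purely algebraic statement about two Heisenberg subalgebras of $\cW$.

\emph{Unitarity.} For order two, Moyal's identity (up to a constant) is a conclusion of \cite{GS}, whereas here it is an assumption. It would be interesting to know whether a continuous bilinear map into $\cS'(\R^{2d})$ with a covariance of higher order must also satisfy it.

\begin{thebibliography}{99}

\bibitem{AC} T.~Admiral and J.~Crann, \emph{The continuous variable Clifford hierarchy}, arXiv:2611.38284.

\bibitem{BM} S.~D.~Bartlett and W.~J.~Munro, \emph{Quantum teleportation of optical quantum gates}, Phys. Rev. Lett. \textbf{90} (2003), 117901.

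\bibitem{BS} S.~Beigi and P.~W.~Shor, \emph{$\mathcal C_3$, semi-Clifford and generalized semi-Clifford operations}, Quantum Inf. Comput. \textbf{10} (2010), 41--59.

\bibitem{Co} L.~Cohen, \emph{Generalized phase-space distribution functions}, J. Math. Phys. \textbf{7} (1966), 781--786.

\bibitem{CR} E.~Cordero and L.~Rodino, \emph{Wigner analysis of operators. Part I: Pseudodifferential operators and wave fronts}, Appl. Comput. Harmon. Anal. \textbf{58} (2022), 85--123.

\bibitem{dSL1} N.~de Silva and O.~Lautsch, \emph{The Clifford hierarchy for one qubit or qudit}, preprint, 2025.

\bibitem{dSL2} N.~de Silva and O.~Lautsch, \emph{The generalised semi-Clifford conjecture is false}, preprint, 2026.

\bibitem{Di} J.~Dixmier, \emph{Sur les alg\`ebres de Weyl}, Bull. Soc. Math. France \textbf{96} (1968), 209--242.

\bibitem{Fo} G.~B.~Folland, \emph{Harmonic Analysis in Phase Space}, Princeton University Press, 1989.

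\bibitem{GC} D.~Gottesman and I.~L.~Chuang, \emph{Demonstrating the viability of universal quantum computation using teleportation and single-qubit operations}, Nature \textbf{402} (1999), 390--393.

\bibitem{GS} K.~Gr\"ochenig and I.~Shafkulovska, \emph{A characterization of metaplectic time-frequency representations}, arXiv preprint, 2025.

\bibitem{HR} E.~Hewitt and K.~A.~Ross, \emph{Abstract Harmonic Analysis I}, 2nd ed., Springer, 1979.

\bibitem{Kn} A.~W.~Knapp, \emph{Lie Groups Beyond an Introduction}, 2nd ed., Birkh\"auser, 2002.

\bibitem{MOR} B.~Mathes, M.~Omladi\v c, and H.~Radjavi, \emph{Linear spaces of nilpotent matrices}, Linear Algebra Appl. \textbf{149} (1991), 215--225.

\bibitem{Mo} J.~Moser, \emph{On quadratic symplectic mappings}, Math. Z. \textbf{216} (1994), 417--430.

\bibitem{NS} P.~Nousiainen and M.~Sweedler, \emph{Automorphisms of polynomial and power series rings}, J. Pure Appl. Algebra \textbf{29} (1983), 93--97.

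\bibitem{ZCC} B.~Zeng, X.~Chen, and I.~L.~Chuang, \emph{Semi-Clifford operations, structure of $\mathcal C_k$ hierarchy, and gate complexity for fault-tolerant quantum computation}, Phys. Rev. A \textbf{77} (2008), 042313.

\end{thebibliography}

\end{document}
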